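\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\bp}{bp}
\DeclareMathOperator{\cp}{cp}

\title{Short proofs regarding clique and biclique partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\bp_k(G)$ for the least number of bicliques of a graph $G$ that cover every edge exactly $k$ times, and $\cp(G)$ for the least number of cliques that partition its edges. Rohatgi, Urschel and Wellens proved that $\bp_k(K_n)=(1+o(1))n$, and gave lower and upper bounds on the maximum of $\cp(G)+\cp(\overline G)$ over $n$-vertex graphs. We give simpler proofs of all three theorems. The biclique cover takes one paragraph to construct, and its error term is $O_k(\sqrt n)$ rather than $O_k(n^{3/4})$. The lower bound follows from a single weighting of the edges. For the upper bound, a count of triangles replaces both the computer search and the Ramsey numbers, and lowers the constant from $0.3186$ to $0.318$.
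\end{abstract}

\section{Introduction}

A \emph{clique partition} of a graph $G$ is a collection of complete subgraphs that contains each edge of $G$ exactly once. A \emph{$k$-biclique cover} is a collection of complete bipartite subgraphs (\emph{bicliques}), with repetitions allowed, that contains each edge exactly $k$ times. The smallest sizes of such collections are written $\cp(G)$ and $\bp_k(G)$. Rohatgi, Urschel and Wellens \cite{RUW} studied an old conjecture about each of these parameters and obtained three main theorems. In this paper we reprove all three, each in at least its original strength. Apart from linear programming duality, the only outside result needed is a general rounding theorem of Haxell and R\"odl. It enters only in the last of the three proofs, where \cite{RUW} uses a weighted extension of it.

\subsection[]{Biclique covers of $K_n$}

The theorem of Graham and Pollak \cite{GP}, from 1971, states that $\bp_1(K_n)=n-1$. Its proof gives $\bp_k(K_n)\ge n-1$ for every $k$. In 1993, de Caen, Gregory and Pritikin proposed that equality eventually holds, and verified this for $k\le18$.

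\begin{conjecture}[de Caen et al.~\cite{DGP}]\label{conj}
For each fixed $k\ge1$, we have $\bp_k(K_n)=n-1$ once $n$ is large enough.
\end{conjecture}

The asymptotic form of the conjecture was established in \cite{RUW} through the bound
\begin{equation}\label{old}
\bp_k(K_n)\le n+2kn^{3/4}+k\sqrt n\qquad\text{for $n$ large in terms of $k$}.
\end{equation}
That proof builds a Nisan--Wigderson design from the Prime Number Theorem, corrects the parity for odd $k$ with many copies of a covering of Alon \cite{Alon}, and then pads with stars. In Section~\ref{sec:bp} we keep only the padding, and prove the following.

\begin{thm}\label{thm:bp}
For all positive integers $k$ and $n$,
\[
n-1\le \bp_k(K_n)\le n-1+\binom{k+1}{2}\sqrt n .
\]
In particular, $\bp_k(K_n)=(1+o(1))n$ for every fixed $k$.
\end{thm}

This implies \eqref{old} as soon as $n\ge (k/4)^4$. We do not settle Conjecture~\ref{conj} itself.

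\subsection[]{Clique partitions of complementary graphs}

In 1986, de Caen, Erd\H os, Pullman and Wormald \cite{DEPW} found $n$-vertex graphs with $\cp(G)+\cp(\overline G)\ge\frac7{25}n^2-O(n)$, and conjectured that the constant is best possible. This was refuted in \cite{RUW} by changing the proportions in their example, which raises the constant to $\frac{23}{82}$. In Section~\ref{sec:lower} we give a short verification for the same graphs.

\begin{thm}\label{thm:lower}
Whenever $164$ divides $n$, some self-complementary graph $G$ on $n$ vertices has $\cp(G)\ge\frac{23}{164}n^2+\frac n4$.
\end{thm}

Upper bounds come from packing edge-disjoint cliques into $G$ and $\overline G$. Keevash and Sudakov \cite{KS} showed that about $n^2/12.89$ triangles can always be packed, and Gruslys and Letzter \cite{GL} reached the optimal $n^2/12+o(n^2)$, which gives $\cp(G)+\cp(\overline G)\le n^2/3+o(n^2)$. Both arguments use a computer. With larger cliques, the bound $0.3186n^2+o(n^2)$ was obtained in \cite{RUW}. Its proof combines a computer search over graphs on up to $20$ vertices, bounds on the Ramsey numbers up to $R(7,7)$, and a case analysis of colorings of $K_{20}$. The proof in Section~\ref{sec:upper} needs none of these and can be checked by hand.

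\begin{thm}\label{thm:upper}
Every graph $G$ on $n$ vertices satisfies
\[
\cp(G)+\cp(\overline G)\le 0.318\,n^2+o(n^2).
\]
\end{thm}

\section[]{A $k$-biclique covering from the grid}\label{sec:bp}

The construction rests on the fact that two points of the plane determine only one direction.

\begin{proof}[Proof of Theorem~\ref{thm:bp}]
Let $q=\lceil\sqrt n\,\rceil-1$, and take the vertices of $K_n$ to be distinct points of $\{0,\dots,q\}^2$. For integers $0\le i<k$ and $0\le s<(i+1)q$, form the biclique between the vertices $(x,y)$ with
\[
x+iy=s\qquad\text{and those with}\qquad x+iy>s .
\]
For a fixed $i$, these bicliques cover an edge once if $x+iy$ differs at its two ends, and do not cover it otherwise. Two distinct points share the value of $x+iy$ for at most one $i$, so every edge has now been covered $k$ or $k-1$ times. Order the vertices, and group the edges covered only $k-1$ times according to their earlier end. This splits them into at most $n-1$ stars, which complete the cover. After discarding any edgeless bicliques, we have used at most $\binom{k+1}2q+n-1$, and $q<\sqrt n$.

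For the lower bound we recall the standard argument of Tverberg \cite{Tv}. Suppose that the bicliques $(A_j,B_j)$ form a $k$-biclique cover with at most $n-2$ members. Then some nonzero $z\in\mathbb R^n$ sums to zero on the whole vertex set and on every $A_j$. This gives the contradiction
\[
0=\sum_j\Big(\sum_{u\in A_j}z_u\Big)\Big(\sum_{v\in B_j}z_v\Big)
=k\sum_{u<v}z_uz_v=-\frac k2\sum_vz_v^2<0.\qedhere
\]
\end{proof}

\begin{remark}
Covering along parallel lines is not new. Two directions give Alon's cover with multiplicities in $\{1,2\}$ \cite{Alon}. Babu and Vishwanathan \cite{BV}, improving a bound of Cioab\u a and Tait \cite{CT}, use the three directions of a hexagonal grid to obtain multiplicities in $\{2,3\}$. Our observation is that $k$ directions, followed by the simplest case of the padding in \cite{RUW}, already prove the theorem.
\end{remark}

\begin{remark}
The dependence on $k$ can be made linear. For $n\ge k^2$, take a prime $p$ with $\sqrt n\le p\le2\sqrt n$, and replace $x+iy$ by its remainder modulo $p$. Each direction then costs $p-1$ bicliques, so $\bp_k(K_n)<n+2k\sqrt n$.
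\end{remark}

\section{Clique partitions of a graph and its complement}

\subsection{The lower bound}\label{sec:lower}

If the edges of $G$ carry real weights and no clique has weight above $1$, then $\cp(G)$ is at least the total weight. We apply this to the graphs of \cite{DEPW,RUW}. The weights below condense the counting lemmas of \cite{PD,DEPW} on which the earlier proof depends.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $n=41\ell$, where $4\mid\ell$. Arrange five vertex classes $M,A,B,B',A'$ in a cycle, with $|M|=9\ell$ and the other four of size $8\ell$, and join consecutive classes completely. Let $A,A'$ be independent sets, let $B,B'$ be cliques, and put a self-complementary graph on $M$. The complement has the same description with the cyclic order $M,B,A',A,B'$, so the resulting graph $G$ is self-complementary. (The same construction with $M$ empty and four classes of size $9\ell/4$ supplies the graph on $M$.)

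Give weight $-1$ to the edges inside a class, $\frac34$ to the edges between $B$ and $B'$, and $1$ to all other edges. Every clique lies within two consecutive classes. If it meets $A\cup A'$, it consists of one vertex there and $j$ vertices of a single other class, and its weight is $j-\binom j2\le1$. A clique inside $M$ has weight at most $0$. Any other clique consists of $a$ vertices of $B$ and $b$ vertices of $B'$, and its weight is
\[
\frac34ab-\binom a2-\binom b2=1-\frac{(a+b-4)^2+7(a-b)^2}{16}\le1 .
\]
Adding up all the weights, we obtain
\[
\cp(G)\ge144\ell^2+128\ell^2+48\ell^2-2\binom{8\ell}2-\frac12\binom{9\ell}2
=\frac{23}{164}n^2+\frac n4.\qedhere
\]
\end{proof}

\subsection{The upper bound}\label{sec:upper}

Compared with the partition of $G$ into its $e(G)$ single edges, each triangle that we use saves $2$ cliques and each $K_4$ saves $5$. As in \cite{KS,RUW}, we relax the problem of maximizing the savings to a linear program. We then pass to its dual, and show that a cheap dual solution would leave $G$ and $\overline G$ with fewer triangles than Goodman's formula \cite{Good} requires.

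\subsubsection{Fractional packings and their duals}

A \emph{fractional packing} of some subgraphs of $G$ gives them nonnegative weights so that the subgraphs containing any one edge have total weight at most $1$.

\begin{fact}[Haxell and R\"odl \cite{HR}; see also \cite{Yu}]\label{HR}
Fix any graph $H$ without isolated vertices. If an $n$-vertex graph $G$ has a fractional packing of copies of $H$ with total weight $W$, then it contains at least $W-o(n^2)$ edge-disjoint copies of $H$. The error term is uniform in $G$.
\end{fact}

Let $\nu(G)$ be the maximum of $2m_3+5m_4$ over all fractional packings of triangles and $K_4$'s in $G$, where $m_j$ is the total weight on the copies of $K_j$. The next statement appears in \cite{RUW}, where it is credited to an extension of Yuster's argument. We deduce it directly from Fact~\ref{HR}.

\begin{lem}\label{lem:round}
Every $n$-vertex graph has $\cp(G)\le e(G)-\nu(G)+o(n^2)$.
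\end{lem}

\begin{proof}
Fix $\epsilon>0$ and an optimal packing $\psi$. Let $a_j=\lfloor m_j/(\epsilon n^2)\rfloor\le1/\epsilon$, and let $H$ be the vertex-disjoint union of $a_3$ triangles and $a_4$ copies of $K_4$. Only finitely many $H$ arise for this $\epsilon$. We show that $\nu(G)-7\epsilon n^2-o(n^2)$ cliques can be saved, which is trivial if $H$ is empty.

For $j=3,4$, sample $a_j$ copies of $K_j$ from the distribution $\psi/m_j$, all independently. A given vertex lies in a given sample with probability at most $n/m_j\le1/(\epsilon n)$. So with probability $1-o(1)$ the samples are vertex-disjoint and form a copy of $H$. Weight each copy of $H$ by $\epsilon n^2$ times the probability that it is formed. Since $\epsilon n^2a_j\le m_j$, no edge carries more weight than it did under $\psi$. Fact~\ref{HR} now provides $(\epsilon-o(1))n^2$ edge-disjoint copies of $H$. Their components save
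\[
(2a_3+5a_4)(\epsilon-o(1))n^2\ge\nu(G)-7\epsilon n^2-o(n^2)
\]
cliques, and $\epsilon$ was arbitrary.
\end{proof}

\begin{definition}
A weighting $y:E(G)\to[0,\infty)$ is \emph{admissible} if every triangle has total weight at least $1$ and every $K_4$ has total weight at least $\frac52$.
\end{definition}

By linear programming duality,
\begin{equation}\label{dual}
\nu(G)=2\min\Big\{\sum_{e\in E(G)}y_e:\ y\text{ is admissible}\Big\}.
\end{equation}

\subsubsection{Counting triangles}

Fix an admissible $y$. For a vertex $v$, let $d_v$ be its degree and $p_v$ the total weight of the edges at $v$. For any two vertices $a,b$, put $\sigma_{ab}=1-y_{ab}$ if $ab$ is an edge, and $\sigma_{ab}=0$ otherwise (in particular when $a=b$). When $v$ is fixed, we write $N$ for its neighborhood and abbreviate $d=d_v$, $p=p_v$ and $y_a=y_{va}$. Sums over $a,b\in N$ run over all ordered pairs. The triangle condition and $y\ge0$ give
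\begin{equation}\label{tri}
\sigma_{ab}\le\min\{1,\ y_a+y_b\}\qquad(a,b\in N),
\end{equation}
so $\sum_{a,b\in N}\sigma_{ab}\le2dp$. The $K_4$ condition improves this estimate. To see how, we maximize a quadratic form over a simplex, in the manner of Motzkin and Straus \cite{MS}.

\begin{lem}\label{lem:local}
Fix $v$, let $x\in[0,1]^N$, and set $X=\sum_ax_a$ and $P=\sum_ax_ay_a$. Then
\[
\sum_{a,b\in N}\sigma_{ab}\le2dp-XP+\frac{X^2}6 .
\]
\end{lem}

\begin{proof}
We may assume that $N\neq\emptyset$. Put $z_{ab}=\sigma_{ab}-\frac12(y_a+y_b)$, so that $z_{ab}\le\frac12\sigma_{ab}\le\frac12$ by \eqref{tri}. Let $\lambda$ be the maximum of $\sum_{a,b}\xi_a\xi_bz_{ab}$ over probability vectors $\xi$ on $N$. We claim that $\lambda\le\frac16$.

Suppose that $\lambda>0$, and let $S$ be the support of a maximizer $\xi$. By Lagrange multipliers, $\sum_c\xi_cz_{ac}=\lambda$ for every $a\in S$. Choose $a,b\in S$ with $z_{ab}$ as large as possible, labeled so that $y_a\le y_b$. Then $z_{ab}>0$, so $ab$ is an edge. Every $c\in S$ satisfies $2z_{ac}+z_{bc}\le\frac12$:
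\begin{itemize}
\item If $ac$ is not an edge, then $z_{ac}\le0$ and $z_{bc}\le\frac12$.
\item If $bc$ is not an edge, then $z_{bc}\le-\frac12(y_a+y_c)\le-\frac12\sigma_{ac}$, while $2z_{ac}\le\sigma_{ac}$. The sum is at most $\frac12\sigma_{ac}\le\frac12$.
\item Otherwise $v,a,b,c$ span a $K_4$, and $2z_{ac}+z_{bc}\le z_{ab}+z_{ac}+z_{bc}\le3-\frac52$.
\end{itemize}
Averaging over $c$ with weights $\xi_c$ gives $3\lambda\le\frac12$, as claimed.

The terms $y_a+y_b-\sigma_{ab}$ are nonnegative and $x_ax_b\le1$, so
\[
2dp-\sum_{a,b}\sigma_{ab}\ge\sum_{a,b}x_ax_b(y_a+y_b-\sigma_{ab})
=XP-\sum_{a,b}x_ax_bz_{ab}\ge XP-\frac{X^2}6.\qedhere
\]
\end{proof}

We can now bound the number $T(G)$ of triangles in $G$.

\begin{lem}\label{lem:count}
For every admissible $y$, we have $6T(G)\le\sum_v\Psi(d_v,p_v)$, where
\[
\Psi(d,p)=\begin{cases}\frac{15}2p^2&\text{if }d\le3p,\\[2pt]
3dp-\frac{35}{24}p^2&\text{if }d>3p.\end{cases}
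\]
\end{lem}

\begin{proof}
Let $t_{va}$ be the number of triangles containing the edge $va$. Clearly $2t_{va}\le d_v+d_a$. Summing the triangle condition over these triangles gives $(1-y_{va})t_{va}\le p_v+p_a$, and so we also have $2t_{va}\le y_{va}(d_v+d_a)+2(p_v+p_a)$. Hence $2t_{va}\le\gamma_{va}+\gamma_{av}$, where
\[
\gamma_{va}=\begin{cases}d_v&\text{if }y_{va}>\frac13,\\
y_{va}d_v+2p_v&\text{if }y_{va}\le\frac13.\end{cases}
\]
Count each ordered triangle $(v,a,b)$ with weight $\sigma_{ab}+y_{ab}=1$. This yields
\[
6T(G)=\sum_v\sum_{a,b\in N(v)}\sigma_{ab}+2\sum_{e\in E(G)}y_et_e\le\sum_vF_v,
\]
where
\[
F_v=\sum_{a,b\in N(v)}\sigma_{ab}+\sum_{a\in N(v)}y_{va}\gamma_{va}.
\]
It remains to fix $v$ and show that $F_v\le\Psi(d,p)$.

If $d\le3p$, then every $\gamma_{va}$ is at most $3p$. Lemma~\ref{lem:local} with $x\equiv1$ gives $F_v\le dp+\frac16d^2+3p^2\le\frac{15}2p^2$.

Now let $d>3p$. Put $h_a=\max\{0,1-3y_a\}$ and $w=\sum_ay_ah_a$. Since $d\le3(d-2p)$, we have $\gamma_{va}\le d-(d-2p)h_a$, and therefore
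\begin{equation}\label{gamma}
\sum_ay_a\gamma_{va}\le dp-(d-2p)w .
\end{equation}
Set $X=\min\{d,\frac72p\}$ and $\theta=(d-X)/(d-3p)\in[0,1]$. The numbers $1-\theta h_a$ lie in $[0,1]$, and their sum is at most $d-\theta\sum_a(1-3y_a)=X$. As $X\le d$, we may increase them to numbers $x_a\in[0,1]$ with sum exactly $X$. Then $P\ge p-\theta w$, so Lemma~\ref{lem:local} and \eqref{gamma} give
\[
F_v\le3dp-\frac32p^2+\frac{(X-3p)^2}6-(d-2p-X\theta)\,w .
\]
The third term is at most $p^2/24$, so it suffices to check that $X\theta\le d-2p$. If $X=d$, then $\theta=0$. If $X=\frac72p$, then
\[
(d-2p)(d-3p)-X(d-X)=\Big(d-\frac{17}4p\Big)^2+\frac3{16}p^2\ge0.\qedhere
\]
\end{proof}

\subsubsection[]{Combining $G$ and $\overline G$}

\begin{lem}\label{lem:vertex}
Let $G$ have $n>2500$ vertices, and give admissible weightings to both $G$ and $\overline G$. Then at some vertex, the $n-1$ incident edges of $G$ and $\overline G$ have total weight greater than $0.182(n-1)$.
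\end{lem}

\begin{proof}
We use bars for quantities that refer to $\overline G$. If three vertices form a triangle in neither graph, then exactly two of them see an edge of each graph within the triple. This gives Goodman's formula
\[
6T(G)+6T(\overline G)=\sum_v\big((n-1)(n-2)-3d_v\bar d_v\big).
\]
Compare it with Lemma~\ref{lem:count}, and note that $\Psi$ is homogeneous of degree two. We find a vertex $v$ at which
\begin{equation}\label{key}
1-\frac1{n-1}\le R:=3d\bar d+\Psi(d,p)+\Psi(\bar d,\bar p),
\end{equation}
where $d,\bar d,p,\bar p$ now stand for $d_v,\bar d_v,p_v,\bar p_v$ divided by $n-1$. In particular $d+\bar d=1$.

Suppose that $p+\bar p\le0.182$. We claim that $R\le\varphi(p+\bar p)$, where
\[
\varphi(s)=\frac34(1+s)^2-\frac{35}{24}s^2 .
\]
Since $d+\bar d>3(p+\bar p)$, we may assume by symmetry that $\bar d>3\bar p$. If also $d>3p$, then the AM--GM inequality and $3\ge2\cdot\frac{35}{24}$ give
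\[
R=3(d+\bar p)(\bar d+p)-3p\bar p-\frac{35}{24}(p^2+\bar p^2)\le\varphi(p+\bar p).
\]
If instead $d\le3p$, then
\begin{align*}
R&=3\bar d(d+\bar p)-\frac{35}{24}\bar p^2+\frac{15}2p^2\le\varphi(\bar p)+\frac{15}2p^2\\
&=\varphi(p+\bar p)-\frac p{24}(36-197p-34\bar p)\le\varphi(p+\bar p),
\end{align*}
because $197\cdot0.182<36$. This proves the claim. Since $\varphi$ is increasing on $[0,1]$, we get $R\le\varphi(0.182)<0.9996=1-\frac1{2500}$, which contradicts \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take admissible weightings of $G$ and $\overline G$ of minimum total weight. They remain admissible on induced subgraphs, so we can repeatedly delete the vertex provided by Lemma~\ref{lem:vertex} until $2500$ vertices are left. Their combined weight is therefore at least $0.182\binom n2-O(1)$. By \eqref{dual} and Lemma~\ref{lem:round},
\[
\cp(G)+\cp(\overline G)\le\binom n2-2\cdot0.182\binom n2+o(n^2)=0.318\,n^2+o(n^2).\qedhere
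\]
\end{proof}

\end{document}
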